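\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\nnR}{\mathbb{R}_{\geq 0}}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\RSet}{\texttt{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
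\newcommand{\DG}{\textnormal{\textsc{DoubleGreedy}}}

\title{A Short Proof for Bicriteria Maximization of\\ General Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman and Kuhnle proved that maximizing a non-negative submodular function over a down-closed solvable convex set admits a $(1/2-\eps, O(\eps^{-1}))$-bicriteria approximation. Their algorithm makes $\Theta(\eps^{-1})$ runs of a guided Measured Continuous Greedy, and then as many runs of a continuous Double Greedy. We give a short proof of this theorem. It suffices to run Continuous Greedy once, with every coordinate capped at $\eps$, and then to run the ordinary Double Greedy once on the coordinates that reached the cap. The analysis takes about a page, works directly in discrete time, and gives an infeasibility ratio of $2/\eps$. The same argument recovers the deterministic and combinatorial versions of the theorem for knapsack and matroid constraints.

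\medskip
\noindent\textbf{keywords:} submodular function, bicriteria optimization, down-closed convex set, knapsack constraint, matroid constraint, double greedy
\end{abstract}

\section{Introduction}\label{sec:introduction}

Submodular functions model diminishing returns, and maximizing them is a recurring task in machine learning, economics and network analysis. A function $f\colon 2^\cN \to \mathbb{R}$ over a finite ground set $\cN$ is \emph{submodular} if
\[
  f(S \cup \{u\}) - f(S) \geq f(T \cup \{u\}) - f(T)
  \qquad \text{whenever } S \subseteq T \subseteq \cN \text{ and } u \notin T \enspace.
\]
The functions in this paper are non-negative and \emph{general}, meaning that they need not be monotone or symmetric.

A bicriteria algorithm trades feasibility for value. It is an \emph{$(\alpha,\beta)$-bicriteria approximation} if its output has at least $\alpha$ times the value of the best feasible solution, and becomes feasible when the constraint is scaled up by a factor of $\beta$. Following~\cite{FK25}, we call $\alpha$ the approximation ratio and $\beta$ the infeasibility ratio. Three lines of earlier work describe this trade-off.
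\begin{itemize}
  \item With no constraint at all, the Double Greedy algorithm obtains a ratio of $1/2$~\cite{BFNS15,BF18}, and improving on it takes exponentially many value queries~\cite{FMV11}. Hence, no value of $\beta$ allows for a constant $\alpha > 1/2$.
  \item For $\beta = 1$, one cannot exceed $0.478$ even under a cardinality constraint~\cite{OV11,Qi22}. A recent preprint~\cite{CGLSZ26} characterizes the best possible ratio for down-closed convex sets.
  \item Crawford~\cite{Crawford23} obtained a $(1/2-\eps, O(\eps^{-2}))$-bicriteria approximation for knapsack constraints. Feldman and Kuhnle~\cite{FK25} reduced the infeasibility ratio to $O(\eps^{-1})$, and extended the result to matroids and to all down-closed solvable convex sets. Liu and Zhang~\cite{LZ26} later made the knapsack algorithm of~\cite{FK25} faster while keeping its structure.
\end{itemize}
Our goal is a simpler proof of this theorem of Feldman and Kuhnle, which we take to be the main theorem of their paper (Theorems~5.6, 5.15 and~5.22 of~\cite{FK25}). We do not revisit their inapproximability results, or their results for monotone and symmetric functions.

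\subsection{Our Results}\label{ssc:our_results}

We reprove the theorem for all the constraint types of~\cite{FK25}, with constants that are at least as good (see Table~\ref{tbl:results}). All the cases follow from a single inequality, Lemma~\ref{lem:main}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|c|lr}
  & \textbf{Feldman and Kuhnle~\cite{FK25}} & \multicolumn{2}{c}{\textbf{This Paper}} \\
  \hline
  \textbf{Down-Closed Convex Set} & \rule{0pt}{2.4ex}$(\tfrac12 - O(\eps),\ 2/\eps + 4)$ & $(\tfrac12 - \eps,\ 2/\eps)$ & (\ref{thm:convex}) \\
  \textbf{Knapsack} & \rule{0pt}{2.4ex}$(\tfrac12 - \eps,\ 3\ell)$ & $(\tfrac12 - \eps,\ 2\ell + 1)$ & (\ref{thm:discrete}) \\
  \textbf{Matroid} & \rule{0pt}{2.4ex}$(\tfrac12 - \eps,\ 2\ell)$ & $(\tfrac12 - \eps,\ 2\ell)$ & (\ref{thm:discrete})
\end{tabular}
\caption{Bicriteria guarantees, where $\ell = \lceil 1/(2\eps) \rceil$. The first row compares against the best fractional solution. The other two rows are obtained deterministically.}\label{tbl:results}
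\end{table}

\paragraph{Result for Down-Closed Convex Sets.}
A non-monotone function is hard to maximize greedily because the chosen elements may damage the optimal solution. The proof of~\cite{FK25} handles this by building $\Theta(\eps^{-1})$ fractional solutions, each guided away from the earlier ones. It bounds their overlap, deduces that they do little damage on average, and extends each of them with a Double Greedy for DR-submodular functions. We build just one solution, and forbid its coordinates to exceed $\eps$. This cap does two jobs. It limits the damage to an $\eps$ fraction of the optimum. It also ensures that raising the capped coordinates from $\eps$ to $1$ costs only a factor of $1/\eps$ in feasibility. Deciding which of them to raise is an unconstrained problem over a \emph{set} of elements, so the ordinary Double Greedy applies. The guiding, the overlap bound and the DR-submodular tools are no longer needed. Moreover, the analysis needs no separate discretization argument, because the errors of the discrete steps telescope. The details are in Section~\ref{sec:convex}.

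\paragraph{Results for Knapsack and Matroid Constraints.}
Here the proof of~\cite{FK25} adds dummy elements and constructs two charging maps. For matroids the maps come from a base exchange theorem. For knapsacks they require splitting elements, and a proof that splitting preserves submodularity. We only compare the value gained by a greedy process with the marginal values left when it stops. This takes one paragraph per constraint type, and appears in Section~\ref{sec:discrete}.

\paragraph{Origins of the Ideas.}
The two-phase plan is due to Feldman and Kuhnle~\cite{FK25}. So is the observation that, after a greedy phase with a doubled budget, the value of the empty set in the guarantee of Double Greedy pays for the optimal elements that were missed. Lemma~\ref{lem:main} is their closing calculation, carried out once for a random set. Taking a small fraction of each selected element, and then running an offline algorithm on the selected elements, is an idea from streaming algorithms for cardinality constraints~\cite{AF19,AEFNS20}. Continuous Greedy is from~\cite{CCPV11}. Bounded coordinates were used to control non-monotonicity in~\cite{CVZ14}, and together with Double Greedy in~\cite{EN16}. Section~\ref{sec:discrete} grows disjoint sets simultaneously as in~\cite{FHK23}, and its matroid case uses the classical exchange analysis of greedy (see~\cite{FNW78}). Our contribution is to show that one capped run can replace the guided runs of~\cite{FK25}, together with the short analysis that results.

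\medskip
We access $f$ through a value oracle, and count arithmetic operations at unit cost. As in~\cite{FK25}, the algorithm for convex sets is first analyzed with exact access to the multilinear extension. Appendix~\ref{app:sampling} removes this assumption, a step that~\cite{FK25} leaves to standard techniques. Apart from Hoeffding's inequality, we rely on two classical lemmata, and Appendix~\ref{app:known} includes their proofs.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $f\colon 2^\cN \to \nnR$ is submodular and $n = |\cN|$. We write $S + u$ for $S \cup \{u\}$, $S - u$ for $S \setminus \{u\}$, and $f(u \mid S)$ for $f(S + u) - f(S)$. The characteristic vector of $S$ is $\vone_S$. For a vector $\vw$, we let $w(S) = \sum_{u \in S} w_u$. Vectors are compared coordinate-wise, $\vee$ is the coordinate-wise maximum, and $a^+ = \max\{a, 0\}$.

\subsection{Knapsack and Matroid Constraints}

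A knapsack constraint has costs $c_u \geq 0$ and a budget $B$, and a set $S$ is feasible if $c(S) \leq B$. Unit costs give a cardinality constraint. We discard the elements with $c_u > B$, since no feasible set contains them. A set has an infeasibility ratio of at most $\beta$ if $c(S) \leq \beta B$.\footnote{Such a set is a union of at most $2\beta + 1$ feasible sets: start from singletons, and merge two parts while their union is feasible. So our $O(\eps^{-1})$ bound also holds with respect to the convex hull of the feasible sets.}

A matroid constraint is given by a non-empty family $\cI \subseteq 2^\cN$ of \emph{independent} sets. This family is closed under taking subsets, and has the \emph{exchange property}: if $S, T \in \cI$ and $|T| < |S|$, then $T + u \in \cI$ for some $u \in S \setminus T$. A union of $\beta$ independent sets has an infeasibility ratio of at most $\beta$. For both constraint types, $\OPT$ denotes a feasible set of maximum value.

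\subsection{Convex Sets}

A convex set $\cP \subseteq [0,1]^\cN$ is \emph{down-closed} if $\vzero \leq \vx \leq \vy \in \cP$ implies $\vx \in \cP$. It is \emph{solvable} if linear functions can be maximized over it in polynomial time. The objective over such a set is the \emph{multilinear extension} $F(\vx) = \bE[f(\RSet(\vx))]$, where $\RSet(\vx)$ includes each element $u$ independently with probability $x_u$. We let $\opt = \sup_{\vz \in \cP} F(\vz)$.

The function $F$ is affine in each coordinate, with slope
\[
  \partial_u F(\vx) = \bE[f(u \mid \RSet(\vx) - u)] \enspace.
\]
By submodularity, this slope does not increase when $\vx$ increases. Note also that $F(\vx \vee \vone_S) = \bE[f(\RSet(\vx) \cup S)]$ for every set $S$.

\subsection{Two Known Lemmata}

\begin{lemma}[Lemma~2.2 of~\cite{BFNS14}, based on~\cite{FMV11}]\label{lem:sampling}
Let $g\colon 2^\cN \to \nnR$ be submodular, and let $R$ be a random set with $\Pr[u \in R] \leq p$ for every $u \in \cN$. Then $\bE[g(R)] \geq (1 - p) \cdot g(\varnothing)$.
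\end{lemma}

\begin{lemma}[Double Greedy~\cite{BFNS15,BF18}]\label{lem:double_greedy}
There is a deterministic polynomial time algorithm, \DG, that given a submodular function $h\colon 2^A \to \nnR$ returns a set $D \subseteq A$ such that
\[
  4h(D) \geq 2h(O) + h(\varnothing) \qquad \text{for every } O \subseteq A \enspace.
\]
A randomized combinatorial version of this algorithm has the same guarantee in expectation.
\end{lemma}

We analyze the deterministic version. With the randomized one, our bounds hold in expectation.

\section{Warmup}\label{sec:warmup}

This section proves the inequality behind all our results, and illustrates it on a cardinality constraint.

\begin{lemma}\label{lem:main}
Let $R$ be a random set with $\Pr[u \in R] \leq p$ for every $u \in \cN$, and let $h(S) = \bE[f(R \cup S)]$. Let $A \subseteq \cN$, and let $\vw \geq \vzero$ be a vector with $w_u \geq h(u \mid \varnothing)$ for every $u \notin A$. If $D$ is the output of \DG{} on the restriction of $h$ to subsets of $A$, then
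\[
  4h(D) \geq 2(1 - p) \cdot f(O) + \big[h(\varnothing) - 2w(O)\big] \qquad \text{for every } O \subseteq \cN \enspace.
\]
\end{lemma}
\begin{proof}
The function $h$ is an average of non-negative submodular functions, so it has both properties. Thus,
\[
  (1 - p) \cdot f(O) \leq h(O) \leq h(O \cap A) + w(O) \leq 2h(D) - \tfrac12 h(\varnothing) + w(O) \enspace.
\]
The first inequality is Lemma~\ref{lem:sampling} for $g(S) = f(S \cup O)$, the second follows from the submodularity of $h$ and the choice of $\vw$, and the third is Lemma~\ref{lem:double_greedy}.
\end{proof}

It therefore suffices to find a small set $A$ and a random set $R$ such that $p = O(\eps)$ and $h(\varnothing) \geq 2w(\OPT)$. A greedy process does this, because each of its steps gains at least as much as any step that is still available at the end.

Consider the constraint $|S| \leq B$, and assume for this illustration that $F$ can be evaluated. Let $\ell = \lceil 1/(2\eps) \rceil$. We grow a set $A$, starting from $\varnothing$, and let $\vy = \vone_A / \ell$. The weight of $u$ is $w_u = (\partial_u F(\vy))^+$ if $u \notin A$, and $0$ otherwise. Add to $A$ an element of maximum weight, and repeat until $|A| = 2\ell B$ or all the weights are zero. Adding $u$ raises $F(\vy)$ by $w_u / \ell$, and weights never increase. So at the end
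\[
  F(\vy) \geq 2B \cdot \max_{u \in \cN} w_u \geq 2w(\OPT) \enspace.
\]
Now apply Lemma~\ref{lem:main} with $R = \RSet(\vy)$ and $p = 1/\ell \leq 2\eps$. The set $R \cup D \subseteq A$ has at most $2\ell B$ elements, and its expected value is at least $(1/2 - \eps) \cdot f(\OPT)$.

\section{Down-Closed Convex Sets}\label{sec:convex}

We now turn to the main theorem.

\begin{theorem}\label{thm:convex}
There is an algorithm that gets $\eps \in (0, 1/2)$, a non-negative submodular function $f$ and a down-closed solvable convex set $\cP \subseteq [0,1]^\cN$, runs in time polynomial in $n$ and $\eps^{-1}$, and outputs a vector $\vr \in [0,1]^\cN$ such that
\[
  \vr \in \tfrac{2}{\eps} \cdot \cP
  \qquad \text{and} \qquad
  \bE[F(\vr)] \geq (1/2 - \eps) \cdot \opt \enspace.
\]
If $F$ can be evaluated exactly, then the algorithm is deterministic.
\end{theorem}

Algorithm~\ref{alg:convex} runs Continuous Greedy for two units of time, and freezes each coordinate when it reaches $\eps$. It is guided by the weights
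\[
  w_u(\vy) =
  \begin{cases}
    (\partial_u F(\vy))^+ & \text{if } y_u < \eps \enspace,\\
    0 & \text{otherwise} \enspace.
  \end{cases}
\]
The vector $\vw(\vy)$ is non-negative, and does not increase when $\vy$ increases.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Capped Continuous Greedy}$(F, \cP, \eps)$}\label{alg:convex}
Let $\vy \gets \vzero$ and $k \gets \lceil n/\eps \rceil$.\;
\For{$t = 1$ \KwTo $2k$}{
  Let $\vx^t$ be a vector in $\cP$ maximizing $\inner{\vw(\vy)}{\vx^t}$.\label{line:direction}\;
  \For{each $u \in \cN$ in turn}{
    \lIf{$\partial_u F(\vy) > 0$}{$y_u \gets \min\{y_u + x^t_u / k,\ \eps\}$.\label{line:step}}
  }
}
Let $A \gets \{u \in \cN \mid y_u = \eps\}$.\;
Let $D$ be the output of \DG{} on $h(S) = F(\vy \vee \vone_S)$, over $S \subseteq A$.\label{line:double_greedy}\;
\Return $\vr = \vy \vee \vone_D$.
\end{algorithm}

Given an oracle for $F$, the algorithm clearly runs in polynomial time. In the next two claims, $\vy$ denotes the final value of this vector.

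\begin{observation}\label{obs:convex_infeasibility}
It holds that $\vy \in 2 \cdot \cP$ and $\vr \in \frac{2}{\eps} \cdot \cP$.
\end{observation}
\begin{proof}
We have $\vy \leq \frac{1}{k} \sum_{t=1}^{2k} \vx^t \in 2 \cdot \cP$ by convexity, and $\vr \leq \vy / \eps$ because $y_u = \eps$ for every $u \in D$. Both claims follow since $\cP$ is down-closed.
\end{proof}

\begin{lemma}\label{lem:convex_gain}
For every $\vz \in \cP$, $F(\vy) \geq 2\inner{\vw(\vy)}{\vz} - \eps \cdot \opt$.
\end{lemma}
\begin{proof}
Let $\vw^t$ be the weight vector after $t$ iterations, so $\vw^0 \geq \vw^1 \geq \dots \geq \vw^{2k} = \vw(\vy) \geq \vzero$. When Line~\ref{line:step} handles $u$ in iteration $t$, the value of $F$ grows by at least $x^t_u w^t_u / k$. Indeed, this line never decreases $F$, and if $w^t_u > 0$, then the step was not cut short by the cap and its slope was at least $w^t_u$. So iteration $t$ gains at least $\inner{\vw^t}{\vx^t} / k$.

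Let $m_u = \max_{\vx \in \cP} x_u$. The choice of $\vx^t$ gives $\inner{\vw^{t-1}}{\vx^t} \geq \inner{\vw^{t-1}}{\vz} \geq \inner{\vw(\vy)}{\vz}$, and hence
\[
  \inner{\vw^t}{\vx^t}
  = \inner{\vw^{t-1}}{\vx^t} - \inner{\vw^{t-1} - \vw^t}{\vx^t}
  \geq \inner{\vw(\vy)}{\vz} - \inner{\vw^{t-1} - \vw^t}{\vm} \enspace.
\]
When we sum over the $2k$ iterations, the last term telescopes. Since $F(\vzero) \geq 0$, we get
\[
  F(\vy) \geq 2\inner{\vw(\vy)}{\vz} - \inner{\vw^0}{\vm} / k \enspace.
\]
Finally, $m_u \vone_{\{u\}} \in \cP$, so $m_u w^0_u = (F(m_u \vone_{\{u\}}) - F(\vzero))^+ \leq \opt$. Thus, $\inner{\vw^0}{\vm} / k \leq \eps \cdot \opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Observation~\ref{obs:convex_infeasibility} bounds the infeasibility ratio. For the value, use Lemma~\ref{lem:main} with $R = \RSet(\vy)$, $p = \eps$ and $\vw = \vw(\vy)$. The lemma applies because $h(u \mid \varnothing) = (1 - y_u) \cdot \partial_u F(\vy) \leq w_u(\vy)$ for every $u \notin A$. Fix $\vz \in \cP$, and average the guarantee of the lemma over $O = \RSet(\vz)$. Together with Lemma~\ref{lem:convex_gain}, this gives
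\[
  4F(\vr)
  \geq 2(1 - \eps) \cdot F(\vz) + \big[F(\vy) - 2\inner{\vw(\vy)}{\vz}\big]
  \geq 2(1 - \eps) \cdot F(\vz) - \eps \cdot \opt \enspace.
\]
Taking the supremum over $\vz$ yields $F(\vr) \geq (1/2 - 3\eps/4) \cdot \opt$. This proves the theorem when $F$ can be evaluated. Appendix~\ref{app:sampling} shows that estimating $F$ from values of $f$ costs at most the remaining $\eps/4$.
\end{proof}

\section{Knapsack and Matroid Constraints}\label{sec:discrete}

For these constraints we want a set as the output, and we want to avoid sampling.

\begin{theorem}\label{thm:discrete}
Let $\eps \in (0, 1/2)$ and $\ell = \lceil 1/(2\eps) \rceil$. Algorithm~\ref{alg:discrete} is a deterministic polynomial time algorithm for maximizing a non-negative submodular function. It is a $(1/2 - \eps, 2\ell + 1)$-bicriteria approximation under a knapsack constraint, and a $(1/2 - \eps, 2\ell)$-bicriteria approximation under a matroid constraint. With the randomized version of \DG, it is combinatorial and has the same approximation ratio in expectation.
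\end{theorem}

The random set $R$ is now a uniformly random one of $\ell$ disjoint sets $R_1, \dotsc, R_\ell$, whose union is $A$. The weights are
\[
  w_u =
  \begin{cases}
    \max_{1 \leq i \leq \ell} f(u \mid R_i)^+ & \text{if } u \notin A \enspace,\\
    0 & \text{if } u \in A \enspace.
  \end{cases}
\]
To \emph{insert} an element $u$ of positive weight means to add it to a set $R_i$ attaining this maximum, and thus also to $A$. An insertion raises $\sum_i f(R_i)$ by the current weight of $u$, and by submodularity it does not increase any weight. If $w_u > 0$ and $c_u = 0$, then we read $w_u / c_u$ as $\infty$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Combinatorial Algorithm for Knapsack and Matroid Constraints}}\label{alg:discrete}
Let $\ell \gets \lceil 1/(2\eps) \rceil$ and $R_1, \dotsc, R_\ell \gets \varnothing$.\;
\eIf{the constraint is a knapsack}{
  \While{$c(A) \leq 2\ell B$ and some weight is positive}{
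    Insert an element $u$ of positive weight maximizing $w_u / c_u$.\;
  }
}{
  \For{each one of $2\ell$ passes}{
    Let $T \gets \varnothing$.\;
    \While{some element $u$ has $w_u > 0$ and $T + u \in \cI$}{
      Insert such an element of maximum weight, and add it to $T$.\;
    }
  }
}
Let $D$ be the output of \DG{} on $h(S) = \frac{1}{\ell} \sum_{i=1}^\ell f(R_i \cup S)$, over $S \subseteq A$.\;
\Return the best of the sets $R_1 \cup D, \dotsc, R_\ell \cup D$.
\end{algorithm}

\begin{lemma}\label{lem:discrete_gain}
The final sets and the final weights obey $\sum_{i=1}^\ell f(R_i) \geq 2\ell \cdot w(\OPT)$.
\end{lemma}
\begin{proof}
Since $f(\varnothing) \geq 0$, it suffices to show that the insertions gain at least $2\ell \cdot w(\OPT)$ in total. Throughout the proof, $\vw$ is the final weight vector.

Consider a knapsack constraint. If $\vw = \vzero$, then there is nothing to prove. Otherwise, the last insertion made $c(A)$ exceed $2\ell B$, so it had a finite ratio $\rho$ of weight to cost. The largest ratio never increases. Hence, every inserted element $u$ gained at least $\rho c_u$, while $w_u \leq \rho c_u$ for every $u \in \cN$. The total gain is thus at least $\rho \cdot c(A) \geq 2\ell \cdot \rho B \geq 2\ell \cdot w(\OPT)$.

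For a matroid constraint, we show that each pass gains at least $w(\OPT)$. List the elements of $\OPT$ with a positive final weight as $o_1, \dotsc, o_s$, in non-increasing order of this weight. Suppose that $|T| = j - 1 < s$ during a pass. By the exchange property, one of $o_1, \dotsc, o_j$ lies outside $T$ and can be added to it. The current weight of this element is at least its final weight, and so at least $w_{o_j} > 0$. Thus, the pass makes a $j$-th insertion, which gains at least $w_{o_j}$. It remains to sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
There are at most $n$ insertions, so the running time is polynomial. The output is a subset of $A$. This set costs at most $(2\ell + 1)B$ in the knapsack case, and is a union of $2\ell$ independent sets in the matroid case.

Let $R$ be a uniformly random one of $R_1, \dotsc, R_\ell$. These sets are disjoint, so Lemma~\ref{lem:main} applies with $p = 1/\ell \leq 2\eps$ and the final weights. By Lemma~\ref{lem:discrete_gain}, $h(\varnothing) \geq 2w(\OPT)$. Therefore,
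\[
  \max_{1 \leq i \leq \ell} f(R_i \cup D) \geq h(D) \geq (1/2 - \eps) \cdot f(\OPT) \enspace. \qedhere
\]
\end{proof}

\appendix

\section{Implementing Algorithm~\ref{alg:convex} with a Value Oracle}\label{app:sampling}

This appendix completes the proof of Theorem~\ref{thm:convex} when only $f$ can be queried. The set $\cP$ may be very narrow in some coordinates, so a rare element can carry much of the value of $F$. We therefore sample separately for each choice of the most valuable element.

Recall that $m_u = \max_{\vx \in \cP} x_u$. We compute $\vm$ and discard the elements with $m_u = 0$. We may assume that $\opt > 0$. By down-closedness, $f(\varnothing) \leq \opt$ and $m_u f(\{u\}) \leq F(m_u \vone_{\{u\}}) \leq \opt$. We also use that $f(X \cup Y) \leq f(X) + f(Y)$, which holds since $f$ is non-negative and submodular.

\begin{lemma}\label{lem:estimate}
Let $\vq \in [0,1]^\cN$ obey $\vq \leq 2\vm$, let $A$ be a set with $m_u \geq \eps/2$ for every $u \in A$, and let $\eta, \gamma \in (0,1)$. One can draw a submodular function $\tilde h\colon 2^A \to \nnR$ such that, with probability at least $1 - \gamma$,
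\[
  |\tilde h(S) - F(\vq \vee \vone_S)| \leq \eta \cdot \opt \qquad \text{for all } S \subseteq A \enspace.
\]
Drawing and evaluating $\tilde h$ take time polynomial in $n$, $\eps^{-1}$, $\eta^{-1}$ and $\log \gamma^{-1}$.
\end{lemma}
\begin{proof}
Order the elements so that $f(\{u_1\}) \geq \dots \geq f(\{u_n\})$. Let $\pi_i = q_{u_i} \prod_{j < i} (1 - q_{u_j})$ be the probability that $u_i$ is the first element of $\RSet(\vq)$, and draw $Q_i = \{u_i\} \cup (\RSet(\vq) \cap \{u_{i+1}, \dotsc, u_n\})$. Let $\pi_0 = \prod_{j=1}^n (1 - q_{u_j})$ and $Q_0 = \varnothing$. The random function
\[
  Z(S) = \sum_{i=0}^n \pi_i \cdot f(Q_i \cup S)
\]
is non-negative and submodular, and $\bE[Z(S)] = F(\vq \vee \vone_S)$. For $i \geq 1$ we have $\pi_i f(Q_i) \leq 2m_{u_i} \cdot n f(\{u_i\}) \leq 2n \cdot \opt$, and for $S \subseteq A$ we have $f(S) \leq (2n/\eps) \cdot \opt$. Hence,
\[
  0 \leq Z(S) \leq (1 + 2n^2 + 2n/\eps) \cdot \opt \leq (4n^2/\eps) \cdot \opt \enspace.
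\]
Let $\tilde h$ be the average of $\lceil 8n^4 \eps^{-2} \eta^{-2} \ln(2^{n+1}/\gamma) \rceil$ independent copies of $Z$. By Hoeffding's inequality~\cite{Hoeffding63}, the claimed bound fails for a fixed $S$ with probability at most $2^{-n}\gamma$. A union bound over $S$ completes the proof.
\end{proof}

We run Algorithm~\ref{alg:convex} with estimates from Lemma~\ref{lem:estimate}, drawn afresh each time, for $\eta = \eps/(38n)$. Observation~\ref{obs:convex_infeasibility} holds whatever these estimates are, and in particular $\vy \leq 2\vm$ at all times. The quantity $m_u \partial_u F(\vy)$ is the difference between the values of $F$ at the two vectors obtained from $\vy$ by setting $y_u$ to $m_u$ and to $0$. We estimate both values using the lemma with $A = \varnothing$. On Line~\ref{line:double_greedy}, we run \DG{} on the function $\tilde h$ drawn for $\vq = \vy$. The lemma applies there since $2m_u \geq y_u = \eps$ for every $u \in A$.

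The lemma is used at most $8nk + 1$ times. With $\gamma = \eps/(4(8nk+1))$, all the estimates are accurate with probability at least $1 - \eps/4$. Assume that they are, and let $\Delta = \eta \cdot \opt$. Then every derivative $\partial_u F$ is estimated to within $2\Delta/m_u$. The true weights $\vw^t$ are still non-increasing, and the analysis changes in three places.
\begin{itemize}
  \item On Line~\ref{line:direction}, the objective is off by at most $2n\Delta$ at each point of $\cP$. So $\inner{\vw^{t-1}}{\vx^t} \geq \inner{\vw^{t-1}}{\vz} - 4n\Delta$.
  \item The test on Line~\ref{line:step} can only err when $m_u |\partial_u F(\vy)| \leq 2\Delta$. So this line gains at least $(x^t_u w^t_u - 2\Delta)/k$, whether or not the test errs.
  \item The inequality of Lemma~\ref{lem:double_greedy} holds for $\tilde h$. So it holds for $h$ up to an additive loss of $7\Delta$, and so does Lemma~\ref{lem:main}.
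\end{itemize}
Over the $2k$ iterations, the first two changes weaken Lemma~\ref{lem:convex_gain} by $12n\Delta$. Therefore,
\[
  4F(\vr) \geq (2 - 3\eps) \cdot \opt - 19n\Delta = (2 - 7\eps/2) \cdot \opt \enspace.
\]
Since $F$ is non-negative, $\bE[F(\vr)] \geq (1 - \eps/4)(1/2 - 7\eps/8) \cdot \opt \geq (1/2 - \eps) \cdot \opt$, as required.

\section{Proofs of the Two Known Lemmata}\label{app:known}

The arguments below are those of~\cite{BFNS14}, \cite{BFNS15} and~\cite{BF18}. We include them to keep the paper self-contained.

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Order the elements so that the probabilities $p_i = \Pr[u_i \in R]$ are non-increasing. Let $p_{n+1} = 0$ and $U_i = \{u_1, \dotsc, u_i\}$. By submodularity, $g(R) \geq g(\varnothing) + \sum_{u_i \in R} g(u_i \mid U_{i-1})$. Taking expectations,
\[
  \bE[g(R)] \geq (1 - p_1) \cdot g(\varnothing) + \sum_{i=1}^n (p_i - p_{i+1}) \cdot g(U_i) \geq (1 - p) \cdot g(\varnothing) \enspace. \qedhere
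\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:double_greedy}]
Start from $(X, Y) = (\varnothing, A)$, and process the elements $u \in A$ one at a time. Let $a = h(u \mid X)$ and $b = -h(u \mid Y - u)$, and note that $a + b \geq 0$ by submodularity. With a probability $q$ chosen below, add $u$ to $X$. Otherwise, remove $u$ from $Y$. At the end, $X = Y$.

Fix $O \subseteq A$, and let $O' = (O \cup X) \cap Y$ and $\Phi = h(X) + h(Y) + 2h(O')$. Submodularity gives $-b \leq h(u \mid O' - u) \leq a$. So the expected change in $\Phi$ is at least
\begin{equation}\label{eq:potential}
  qa + (1 - q)b - 2(1 - q)a \quad \text{if } u \in O \enspace,
  \qquad
  qa + (1 - q)b - 2qb \quad \text{if } u \notin O \enspace.
\end{equation}
Both expressions can be made non-negative at once. Take $q = 1$ if $b \leq 0$, and $q = 0$ if $a \leq 0 < b$. Otherwise take $q = a/(a+b)$, for which both equal $(a-b)^2/(a+b)$. Then $\bE[\Phi]$ never decreases. It starts at $h(\varnothing) + h(A) + 2h(O)$ and ends at $4\,\bE[h(X)]$, which proves the randomized claim.

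For the deterministic claim, store the distribution of $(X, Y)$ explicitly, and choose one value of $q$ for each pair in its support. It suffices that the two expressions in~\eqref{eq:potential} are non-negative on average over this distribution. Together with $0 \leq q \leq 1$, these two linear constraints define a polytope that is non-empty and does not depend on $O$. A vertex of this polytope has at most two fractional coordinates. Using a vertex, the support grows by at most two pairs per element. We return the best set in the final support.
\end{proof}

\end{document}
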